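# The spectrum determines a generic k-local Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cotler, Penington and Ranard conjectured that a generic local Hamiltonian is determined by its eigenvalues, up to local unitaries, permutations of sites and transposition. We prove this for k-local Hamiltonians on n qudits of dimension d, for all k, d ≥ 2 and all sufficiently large n.

## 1. Introduction

Let $L$ be the real vector space of $k$-local Hamiltonians on $(\mathbb C^d)^{\otimes n}$, that is, sums of Hermitian operators each acting on at most $k$ sites. Let $G\subset GL(L)$ be the compact group generated by conjugation by product unitaries, permutations of sites, and transposition. A **dual** of $H\in L$ is an $H'\in L\setminus GH$ with the same eigenvalues, counted with multiplicity.

**Previous results.** Cotler, Penington and Ranard [CPR] proposed that almost no $H\in L$ has a dual, so that the spectrum determines the decomposition into subsystems up to equivalence. They proved a conditional result, which for each system size deduces the generic statement from the existence of one suitable Hamiltonian without duals. They supported this hypothesis numerically for small translation-invariant chains, and left open the construction of examples of growing size.

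Soulas, Franzmann and Di Biagio [SFD, §2.1] review this theorem and call the unproved hypothesis "an important weakness of the result". I know of no unconditional result for $k\ge2$ and unbounded $n$. Related work concerns approximate locality [LMS], or a stricter notion of uniqueness that does not identify unitarily equivalent structures [St].

**New results.** Put
$$g=\dim G=n(d^2-1),\qquad r=\dim L-g,\qquad \Phi(H)=(\operatorname{Tr}H^j)_{1\le j\le d^n}.$$

**Theorem 1.** For all $d,k\ge2$ there is $n_0(d,k)$ such that, for $n\ge n_0$, the Hamiltonians in $L$ that have a dual lie in a proper real algebraic subset of $L$. In particular they have measure zero.

**Theorem 2.** For $n\ge n_0$, the differential $d\Phi$ has rank at most $r$ on the complexification $L_{\mathbb C}$. The set $Z$ where its rank is less than $r$ has codimension at least two.

Some lower bound on $n$ is necessary. If $r>d^n$, as for $d=k=2$ and $2\le n\le7$, generic fibres of $\Phi$ have larger dimension than $G$. Our $n_0$ is very large and is not optimized. We treat the full $k$-local class, and make no claim about subclasses such as nearest-neighbour chains.

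**Method.** Makam and Wigderson [MW] find the symmetries of a determinantal variety by splitting its lowest-degree equations by multidegree and comparing coefficients. This gives the Lie algebra, and the discrete symmetries are handled separately. They then reduce a question about a whole group to its maximal torus, where the invariants are monomials.

Our analysis of $\det(t-H)$ on $L$ loosely parallels this strategy. Near a diagonal Hamiltonian, the eigenvalues are power series in torus-invariant monomials. We separate the terms of degrees two and three by their supports (§§2–4). We then rule out a hypersurface in $Z$ by showing that it would have too many symmetries (§5). Duals need not come from linear maps, so the discrete part needs a different argument. We construct one point outside $Z$ without duals (§§6–7) and propagate this property by connectedness (§8).

Throughout, $d,k$ are fixed and $n$ is large. "Generic" means outside a proper algebraic subset.

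## 2. Expansion near a diagonal operator

Let $\Omega=\{0,\dots,d-1\}^n$ and $o=(0,\dots,0)$. Let $|z|$ be the number of nonzero coordinates of $z$. For $s\ne0$ put $x_{i,s}(z)=\mathbf 1[z_i=s]$. Products of these functions over distinct sites are *monomials*, and they form a basis of the functions on $\Omega$.

Write $P_e$ for the complex functions of degree at most $e$, with $P_e=0$ for $e<0$. Write $P_e(U)$ for those on a set $U$ of sites. A nonzero element of $P_e$ is nonzero on at least a fraction $d^{-e}$ of $\Omega$, as one sees by fixing all sites outside a top-degree monomial. We identify $P_k$ with the diagonal operators in $L_{\mathbb C}$.

**Moves.** A *move* $\alpha=(T,a,b)$ consists of a support $T$ with $1\le|T|\le k$ and patterns $a,b$ on $T$ that differ at every site. Its reverse is $\bar\alpha=(T,b,a)$. Put $m_\alpha=k-|T|$. Then $L_{\mathbb C}=P_k\oplus\mathcal V$, where $\mathcal V$ consists of the operators
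$$V=\sum_\alpha |b\rangle\langle a|_T\otimes v_\alpha,\qquad v_\alpha\in P_{m_\alpha}(T^c).$$
We call $v_\alpha$ the *amplitude* of $\alpha$. The operator $V$ is Hermitian when $v_{\bar\alpha}=\overline{v_\alpha}$. For $D\in P_k$ put
$$\Delta_\alpha(y)=D(a,y)-D(b,y)\in P_{k-1}(T^c),\qquad \chi_\alpha(z)=\mathbf 1[z_T=a]-\mathbf 1[z_T=b].$$

**Triangles.** A *triangle* $\tau$ with support $R$ consists of three distinct patterns $a,b,c$ on $R$, any two differing in at most $k$ sites, with no site where all three agree. Thus $|R|\le2k$. The vertex $a$ is a *corner* if $b$ and $c$ differ from $a$ on disjoint sets of sites.

Let $\Pi_\tau(V),\Pi_\tau^*(V)\in P_{3k}(R^c)$ be the products of the entries of $V$ around $(a,y),(b,y),(c,y)$ in the two directions. Put $C_\tau=\Pi_\tau+\Pi_\tau^*$. Define
$$f_\tau(a,y)=\frac1{(D(a,y)-D(b,y))(D(a,y)-D(c,y))},$$
define $f_\tau(b,y)$ and $f_\tau(c,y)$ symmetrically, and let $f_\tau=0$ elsewhere.

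Let $\Omega_D$ be the set of $z$ for which $D(z)$ is a simple eigenvalue of $D$. For $z\in\Omega_D$, this eigenvalue extends to a holomorphic function $\lambda_z$ near $D$. Standard perturbation theory gives
$$\lambda_z(D+V)=D(z)+q_D(V)(z)+c_D(V)(z)+O(\|V\|^4),\tag{1}$$
$$q_D(V)=\sum_{\{\alpha,\bar\alpha\}}\frac{\chi_\alpha v_\alpha v_{\bar\alpha}}{\Delta_\alpha},\qquad c_D(V)=\sum_\tau C_\tau(V)f_\tau .$$
All terms of order at most two lie in the following space of functions on $\Omega_D$:
$$\mathcal E_D=P_k+\sum_\alpha\frac{\chi_\alpha}{\Delta_\alpha}P_{2m_\alpha}(T^c).$$

**Phases.** Let $\theta$ be a function from moves to an abelian group, with $\theta_{\bar\alpha}=-\theta_\alpha$. Let $\theta_\tau$ be its sum around $\tau$. If $\theta_\tau=0$ for all one-site triangles and all triangles with a corner, then there are functions $t_i$ with
$$\theta_\alpha=\sum_{i\in T}\bigl(t_i(b_i)-t_i(a_i)\bigr).\tag{2}$$
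Indeed, one-site triangles give (2) for $|T|=1$, and corner triangles let us split off one site at a time.

Let $\Theta$ be the space of all complex-valued $\theta$, and $\Theta_0$ the subspace (2), of dimension $n(d-1)$. Write $\theta V$ for the operator with amplitudes $\theta_\alpha v_\alpha$. The derivatives at $V$ satisfy
$$dq_D[\theta V]=0,\qquad dc_D[\theta V]=\sum_\tau\theta_\tau(\Pi_\tau-\Pi^*_\tau)f_\tau.\tag{3}$$

## 3. Free families

We use a large constant $M=M(d,k)\ge3k$, fixed in §4. Functions $F_1,\dots,F_p$ of positive degree are **free** if there are functions $b_0=1,b_1,\dots$ with the following property: for each $e\le M$, the products $b_\nu F_1^{I_1}\cdots F_p^{I_p}$ with $\deg b_\nu+\sum I_j\deg F_j\le e$ form a basis of $P_e$.

In identities of degree at most $M$, we may then treat the $F_j$ as indeterminates and compare coefficients.

Freeness depends only on the top forms of the $F_j$ in the graded algebra $\bigoplus_eP_e/P_{e-1}$. In this algebra, two monomials sharing a site have product zero.

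**Lemma 3.**

1. A union of free families on disjoint sets of sites is free.
2. A linear combination, with nonzero coefficients, of at least $2M+1$ monomials of equal positive degree on disjoint sites is free.
3. Freeness is a Zariski open condition on the top forms. If their parts of highest degree in a given set of sites are free, then the forms are free.

*Proof.* For (1), take products of bases.

For (2), it suffices to show that multiplication by the form is injective in degrees at most $M$, and to take the $b_\nu$ spanning a complement of its image. Rescale variables so that the form is $\sum_ju_j$. Write each monomial as $b\prod_{j\in I}u_j$, where no $u_j$ divides $b$. For fixed $b$, multiplication is the raising operator $U$ on subsets $I$ of a set of size $m\ge2M+1-\deg b$. On $j$-subsets, $U^*U-UU^*=m-2j$. This is positive for $j\le M-\deg b$, so $U$ is injective there.

For (3), once the $b_\nu$ are fixed, freeness says that certain determinants are nonzero. Rescaling the variables at the given sites is an automorphism of the graded algebra, and the highest parts are limits of rescaled forms. ∎

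Call $V$ **admissible** if the monomial coefficients of its amplitudes, excluding the constant terms of one-site moves, are algebraically independent over $\mathbb Q$.

We attach to each move or triangle a *list* of functions of the sites outside its support.

* For a move, list $v_\alpha,v_{\bar\alpha}$.
* For a triangle without a corner, list the amplitudes along its six directed sides.
* For $\tau=\{a,b,c\}$ with corner $a$, let $e$ be obtained from $a$ by making both changes, and put $\tau'=\{a,b,e\}$. Denote the amplitudes along
$$a\to b,\quad a\to c,\quad b\to e,\quad b\to c,\quad e\to a$$
by $\varphi,\ \psi,\ \psi+\gamma,\ \rho,\ \rho'$ respectively. Use stars for the reverse directions. List $\varphi,\psi,\gamma,\rho,\rho'$ and their starred versions.

An amplitude of $\alpha$ has *nominal degree* $m_\alpha$. The functions $\psi$ and $\psi+\gamma$ come from the same move, and we give $\gamma,\gamma^*$ nominal degree one less than $\psi$. Both $\varphi$ and $\psi$ have positive nominal degree.

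**Lemma 4.** Let $V$ be admissible, and consider a list with support $R$. Let $Y\subset U\subset R^c$ with $|Y|\ge n/2$, and fix the sites outside $U$ arbitrarily. The listed functions of positive nominal degree, together with any free family on $U\setminus Y$, are free on $U$. Those of nominal degree zero are algebraically independent constants.

*Proof.* Consider the coefficients of the listed functions on monomials of their nominal degrees supported in $Y$. These are linearly independent rational linear forms in the algebraically independent coefficients of $V$, so they are algebraically independent. There are at most ten forms. By Lemma 3(1),(2), forms of these positive degrees on $Y$ have a free rational specialization. Hence they are free. Now apply Lemma 3(1),(3). ∎

Let $\sigma$ be a set of pairs $\{\alpha,\bar\alpha\}$ with $m_\alpha\ge1$. Obtain $V^\sigma$ from $V$ by exchanging $v_\alpha$ and $v_{\bar\alpha}$ for these pairs. Put
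$$\mathcal T^\sigma_\tau=\operatorname{span}\{C_\tau(V),\ \Pi_\tau(V^\sigma),\ \Pi^*_\tau(V^\sigma)\}.$$
We regard its elements as polynomials in the free listed functions.

**Lemma 5.** Let $V$ be admissible and let $\tau,\tau'$ be as above. If $N\in\mathcal T^\sigma_\tau$, $N'\in\mathcal T^\sigma_{\tau'}$ and $N+N'=0$, then $N=0$.

*Proof.* Suppose $\sigma$ contains both or neither of the moves of $\varphi$ and $\psi$. Then every term of $N$ contains $\varphi\psi^*$ or $\varphi^*\psi$, and no term of $N'$ does. So $N=0$.

Otherwise,
$$N=t(\rho\varphi\psi^*+\rho^*\varphi^*\psi)+s\varphi\psi+s'\varphi^*\psi^*,$$
$$N'=t'\bigl(\rho'\varphi(\psi+\gamma)+\rho'^*\varphi^*(\psi^*+\gamma^*)\bigr)+u\varphi(\psi^*+\gamma^*)+u'\varphi^*(\psi+\gamma).$$
Here $t,t'$ are scalars, and $s,s',u,u'$ involve only the $\rho$'s. Comparing coefficients gives $u=-t\rho$ and $u'=-t\rho^*$, and then
$$t'\rho'\gamma=t\rho\gamma^*,\qquad t'\rho'^*\gamma^*=t\rho^*\gamma.$$
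By Lemma 4, $\gamma^2\rho'\rho^*-\gamma^{*2}\rho\rho'^*\neq0$. So $t=t'=0$, and then $s=s'=0$. ∎

## 4. Separating the terms of the expansion

Call $(D,V)$ **separating** if $V$ is admissible, no nonzero element of $P_k$ vanishes on $\Omega_D$, and the following two conditions hold.

**(S1)** Each $\Delta_\alpha$ has degree $k-1$ and is free. If $m_\alpha\ge1$, then $\Delta_\alpha,v_\alpha,v_{\bar\alpha}$ are free.

**(S2)** For any $\sigma$, suppose that $x\in P_k$, $p_\alpha\in P_{2m_\alpha}(T^c)$ and $N_\tau\in\mathcal T_\tau^\sigma$ satisfy
$$x+\sum_{\{\alpha,\bar\alpha\}}\frac{\chi_\alpha p_\alpha}{\Delta_\alpha}+\sum_\tau N_\tau f_\tau=0\quad\text{on }\Omega_D.\tag{4}$$
Then every $N_\tau=0$, and every $p_\alpha\in\Delta_\alpha P_{2m_\alpha-k+1}(T^c)$.

We first establish these conditions for sparse $D$.

**A hypergraph.** Let $Q=Q(d,k)$ be large. Identify the sites with $\mathbb Z/n$. Take as edges all translates of the sets
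$$\{10^{jk+1},\dots,10^{jk+k}\},\qquad 0\le j<(d-1)Q.$$
Give each colour $1,\dots,d-1$ to $Q$ of these sets and their translates. Two sites are *neighbours* if they share an edge. For large $n$, uniqueness of base-ten expansions with small signed digits shows the following.

* Two edges share at most one site.
* Each site lies in $kQ$ edges of each colour.
* Two distinct sites have at most $k^2$ common neighbours.

For an edge $S$ of colour $s$, put $x_S=\prod_{i\in S}x_{i,s}$. Let $\Sigma\subset P_k$ be the space of functions
$$D=\sum_SJ_Sx_S+\sum_{i,\,s\ne0}\omega_{i,s}x_{i,s}.$$
A *relation* is a nontrivial homogeneous linear equation in $(J,\omega)$ with coefficients in $\{0,\pm1\}$. Call $D\in\Sigma$ **good** if it satisfies at most one relation up to sign. The points that are not good form a finite union of subspaces of codimension two.

**Proposition 6.** If $D\in\Sigma$ is good and $V$ is admissible, then $(D,V)$ is separating.

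*Proof.* **Step 1: most eigenvalues are simple.** An equality $D(z)=D(z')$ with $z\ne z'$ is a relation. For each of its two signs, the coefficients of $\omega$ determine the set $T$ where $z,z'$ differ, and the patterns $z_T,z'_T$.

If $|T|\ge Q/2$, this confines $z$ to a set of density at most $2^{-Q/2}$. Otherwise, pick $i\in T$ and a nonzero $s\in\{z_i,z_i'\}$. At least $Q/2$ edges $S$ of colour $s$ meet $T$ exactly in $i$. The sets $S\setminus i$ are disjoint, and the relation prescribes whether $z$ is identically $s$ on each of them. Hence $\Omega\setminus\Omega_D$ has density at most
$$\eta=2(1-d^{1-k})^{Q/2}.$$
For large $Q$, no nonzero element of $P_k$ vanishes on $\Omega_D$.

**Step 2: clean edges and (S1).** Let $|R|\le2k$. An edge $S$ is *clean* for $R$ if $|S\cap R|=1$ and $S\setminus R$ meets no other edge that meets $R$. At most $|R|^2(k^2+1)$ edges meet $R$ without being clean. This bound does not depend on $Q$.

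Take $R=T$. The part of the top form of $\Delta_\alpha$ coming from clean edges is a sum of disjoint monomials. At most one $J_S$ vanishes, so for large $Q$ at least $2M+1$ coefficients are nonzero. Lemmas 3 and 4 give (S1).

**Step 3: isolating one support.** We prove (S2) by downward induction on the size of the support $R$. Terms with larger support have been shown to vanish or to lie in $P_k$, so we absorb them into $x$. Every remaining support $R'\neq R$ misses some site of $R$.

Fix a *target* move or triangle with support $R$. Let $a$ be one of its patterns, chosen to be a corner if there is one. For each $i\in R$, choose a nonzero symbol $s_i$ occurring at $i$ in one of the target's patterns.

If $D$ satisfies a relation involving a clean edge, set one such edge aside. For each $i\in R$, select $2k(k^2+1)+3k+1$ clean edges of colour $s_i$ through $i$, avoiding the edge set aside. Then:

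> $(*)$ $D$ satisfies no relation that involves a selected edge and involves only selected and non-clean edges.

Let $C$ be the set of sites outside $R$ that lie on selected edges or on non-clean edges meeting $R$. Put $U=(R\cup C)^c$. Fix an arbitrary pattern $y_C$ on $C$. For each selected $S\ni i$, choose a second pattern on the block $S\setminus i$ that changes the value of $\prod_{j\in S\setminus i}x_{j,s_i}$. For a set $w$ of selected edges, let $y_C^w$ be $y_C$ with the corresponding blocks switched to their second patterns.

Evaluate (4) at $(a,y_C^w,y)$, multiply by $(-1)^{|w|}$, and sum over $w$. This is legitimate for all patterns $y$ on $U$ outside a set of density $d^{|R\cup C|}\eta$.

The sum kills $x$. It also kills every term whose support $R'$ misses some $i\in R$. Indeed, apart from its numerator, such a term depends only on $R'$ and its neighbours. These sites meet at most $2k(k^2+1)$ of the selected blocks at $i$. The differences in the remaining blocks, of which there are more than $3k$, kill the numerator. So only terms with support exactly $R$ survive.

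**Step 4: a rational identity.** For $i\in R$ and $s\ne0$ put
$$h_{i,s}=\sum_SJ_S\prod_{j\in S\setminus i}x_{j,s},$$
summed over the unselected clean edges of colour $s$ through $i$. Put $h_{i,0}=0$. Each surviving denominator factor has the form
$$D(a,y^w_C,y)-D(b,y^w_C,y)=\delta_b+\ell_b(t^w),$$
where
$$\ell_b(h)=\sum_{i\in R}(h_{i,a_i}-h_{i,b_i}),\qquad \delta_b=\ell_b(h)+\text{constant}.$$
Here $t^w_{i,s_i}=\sum_{S\in w,\,S\ni i}\pm J_S$, and the other coordinates of $t^w$ are zero.

The number of surviving fractions and $|R\cup C|$ are bounded in terms of $d,k$ alone. Fix $M$ larger than $3k+|C|$ and than the degree bound obtained by clearing all denominators. Then fix $Q$ so large that $d^{|R\cup C|}\eta<d^{-M}$ and each $h_{i,s}$ with $s\neq0$ has at least $2M+1$ nonzero terms.

The cleared identity has degree at most $M$ and holds on a set of density greater than $1-d^{-M}$. So it holds for all $y$. The $h_{i,s}$ are free. Expanding the numerators in the corresponding basis, we obtain an identity of vector-valued rational functions in indeterminates $h_{i,s}$.

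**Step 5: triangles.** Let the target be $\tau=\{a,b,c\}$. Consider the codimension-two affine subspace $\Lambda=\{\delta_b=\delta_c=0\}$.

In the coordinates $h_{i,a_i}-h_{i,s}$, $s\ne a_i$, each $\ell_{b'}$ is a zero-one vector with at most one nonzero entry per site. If $\tau$ has no corner, neither of $\ell_b,\ell_c$ has its support inside the other's, and their sum is not of this form. They are then the only nonzero vectors of this form in their span.

If $a$ is a corner, there is exactly one more, $\ell_e=\ell_b+\ell_c$. In that case $\delta_e=\delta_b+\delta_c-\mu$, where
$$\mu=D(a,\cdot)-D(b,\cdot)-D(c,\cdot)+D(e,\cdot).$$
This is a combination of the $J_S$ of non-clean edges, with coefficients in $\{0,\pm1\}$. If there is no corner, put $\mu=0$.

Suppose both denominator factors of a term indexed by $w$ vanish on $\Lambda$. Then $\ell_b(t^w),\ell_c(t^w)\in\{0,\mu\}$. Each $h_{i,s_i}$ occurs in $\ell_b$ or $\ell_c$, so $(*)$ forces $w=\varnothing$.

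For $w=\varnothing$, use the basis given by Lemma 4. The numerators $N_\tau$ and, in the corner case, $N_{\tau'}$ are polynomials in the listed functions and do not involve $h$. Take the pole of order two at a generic point of $\Lambda$. If there is no corner, or if $\mu\ne0$, only $\tau$ contributes, and $N_\tau=0$. Otherwise we get
$$\frac{N_\tau}{\delta_b\delta_c}+\frac{N_{\tau'}}{\delta_b(\delta_b+\delta_c)}+\frac{N''}{\delta_c(\delta_b+\delta_c)}=0,$$
where $N''$ is the value at that point of the numerator of $\{a,c,e\}$. Thus $N_\tau+N_{\tau'}=0$, and Lemma 5 gives $N_\tau=0$.

**Step 6: moves.** All triangle terms with support $R$ now vanish. Let the target be $\alpha=(R,a,b)$. By $(*)$, only the term of $\alpha$ with $w=\varnothing$ can have a pole along $\delta_b=0$. So $p_\alpha(y_C,\cdot)$ equals $\Delta_\alpha(y_C,\cdot)$ times a function of degree at most $2k$.

Since $y_C$ was arbitrary, $p_\alpha=\Delta_\alpha u$ with $\deg u\le2k+|C|$. Freeness of $\Delta_\alpha$ now gives $\deg u\le2m_\alpha-k+1$. In particular $\chi_\alpha u\in P_k$, which completes the induction. ∎

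**Corollary 7.**

1. If $V$ is admissible, then for generic $D\in P_k$ we have $\Omega_D=\Omega$ and $(D,V)$ is separating.
2. Let $d=2$, and let $\bar z$ be the complement of $z$. For generic $D\in P_k$, the function $1/(D(z)-D(\bar z))$ is not in $\mathcal E_D$.

*Proof.* Take a generic $D_0\in\Sigma$. It is good and has simple spectrum. Condition (S1) is open. Choose complements $U_\alpha$ to $\Delta_\alpha P_{2m_\alpha-k+1}$ in $P_{2m_\alpha}$ at $D_0$. They remain complements for generic $D$. Condition (S2) then says that the left side of (4) is injective on $P_k\oplus\bigoplus U_\alpha\oplus\bigoplus\mathcal T^\sigma_\tau$. This holds at $D_0$, and the matrix depends rationally on $D$. This proves (1).

Functions in $\mathcal E_{D_0}$ have degree bounded independently of $n$. Consider the alternating sum of $1/(D(z)-D(\bar z))$ over all $z$ with $z_n=0$, as a rational function on $\Sigma$. At $J=0$ it is a signed sum of reciprocals of pairwise non-proportional linear forms in $\omega$, so it is nonzero. Thus at $D_0$ the function in (2) has degree at least $n-1$. It is therefore independent of the injective image of $P_k\oplus\bigoplus U_\alpha$. This independence persists for generic $D$, where that image is $\mathcal E_D$. ∎

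Let $\Gamma_D\subset\mathcal V$ be spanned by the one-site moves with amplitudes $\Delta_\alpha$. For a separating pair, it has dimension $nd(d-1)$ and meets $\Theta V$ trivially.

**Corollary 8.** Let $(D,V)$ be separating.

1. If $dc_D[\theta V]\in\mathcal E_D$, then $\theta\in\Theta_0$.
2. If $A\in\mathcal V$ and $dq_D[A]$ agrees on $\Omega_D$ with an element of $P_k$, then $A\in\Theta V\oplus\Gamma_D$.

*Proof.* For (1), equation (3) and (S2) give $\theta_\tau=0$ for all $\tau$, since $\Pi_\tau\ne\Pi_\tau^*$ by Lemma 4. Apply (2).

For (2), condition (S2) gives $v_{\bar\alpha}A_\alpha+v_\alpha A_{\bar\alpha}\in\Delta_\alpha P_{2m_\alpha-k+1}$. Comparing coefficients using (S1), we find that $(A_\alpha,A_{\bar\alpha})$ is a scalar multiple of $(v_\alpha,-v_{\bar\alpha})$, up to scalar multiples of $\Delta_\alpha$ when $m_\alpha=k-1$. For $m_\alpha=0$ this is immediate, because the amplitudes are nonzero constants. ∎

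## 5. Proof of Theorem 2

Suppose $H\in L$ has an infinite stabilizer. After conjugation by a product unitary, it commutes with some $\sum_it_i$, where $t_i$ is diagonal at site $i$ and, say, $t_1$ is not scalar. The weights of $t_1$ on $\mathfrak{sl}_d$ include three distinct numbers. So for each $j\ne1$, at least $2(d^2-1)$ basis weight vectors supported exactly on $\{1,j\}$ have nonzero weight.

The commutant of $\sum t_i$ in $L$ therefore has codimension at least $2(n-1)(d^2-1)\ge g+2$. Only finitely many such commutants occur, since each is spanned over $\mathbb C$ by basis weight vectors. Thus:

> **(F)** Points of $L$ with infinite stabilizer are $G$-conjugate into a finite union of subspaces of dimension at most $r-2$.

At such a point, invariance makes $d\Phi$ factor through the projection to the commutant, so its rank is at most $r-2$. At every other real point it kills a $g$-dimensional tangent space to the orbit. Hence the rank is at most $r$ on $L$, and so on $L_{\mathbb C}$.

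**Claim.** Let $D_0\in\Sigma$ be good and $V$ admissible. Then $D+\varepsilon V\notin Z$ for all $D\in P_k$ near $D_0$ and all small complex $\varepsilon\ne0$.

Choose a complement $\mathcal A$ of $\Theta V\oplus\Gamma_{D_0}$ in $\mathcal V$, and a complement $\Theta_1$ of $\Theta_0$ in $\Theta$. The space $P_k\oplus\mathcal A\oplus\Theta_1$ has dimension $r$.

Differentiate $(\lambda_z)_{z\in\Omega_{D_0}}$ at $D+\varepsilon V$ in the direction $x+\varepsilon^{-1}A+\varepsilon^{-2}\theta V$. By (1) and (3), as $(D,\varepsilon)\to(D_0,0)$ the result tends to
$$x+dq_{D_0}[A]+dc_{D_0}[\theta V].$$
By Corollary 8, this is injective on $P_k\oplus\mathcal A\oplus\Theta_1$. Simple eigenvalues are locally holomorphic functions of $\Phi$, so the claim follows.

Thus $Z$ is a proper algebraic cone. Suppose it has an irreducible component $\{F=0\}$ of codimension one, with $F$ irreducible. Fix an admissible $V$, and suppose that $D\mapsto F(D+V)$ has degree $m>0$.

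The top form of this polynomial vanishes on a hypersurface of $\Sigma$ or on all of $\Sigma$. So it vanishes at a good point $D_0$. The polynomial $\varepsilon^mF(D/\varepsilon+V)$ vanishes at $(D_0,0)$ and is not divisible by $\varepsilon$. It therefore has zeros with $\varepsilon\ne0$ arbitrarily near $(D_0,0)$. Since $Z$ is a cone, this contradicts the claim.

Admissible operators are dense. So the space of infinitesimal translation symmetries
$$\{A\in L_{\mathbb C}:\partial_AF\equiv0\}$$
contains $P_k$. The connected group of product unitaries preserves each component of $Z$, and hence preserves this space. The conjugates of $P_k$ span $L_{\mathbb C}$. So $F$ is constant, a contradiction. ∎

## 6. Diagonal Hamiltonians with known duals

Use the inner product $\langle A,B\rangle=d^{-n}\operatorname{Tr}A^*B$. Define the slice
$$\mathcal S=\{H\in L:\ v_\alpha(o)=0\text{ for all one-site moves }\alpha\}.$$
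It has dimension $r+n(d-1)$.

Call the case of $d=2$ and even $k$ *exceptional*. In that case define involutions $\pi_j$ of $\Omega$ by
$$(\pi_jz)_j=z_j,\qquad(\pi_jz)_i=z_i+z_j\pmod 2\quad(i\neq j).$$
They preserve $P_k$, because they can raise the degree of a parity character only from an odd number to the next even number. Put $\mathcal P=\{\mathrm{id},\pi_1,\dots,\pi_n\}$ in the exceptional case, and $\mathcal P=\{\mathrm{id}\}$ otherwise.

**Proposition 9.** There are a nonempty open set $\mathcal O$ of real diagonal elements of $L$ and a constant $C$ with the following property. Let $D\in\mathcal O$, and let the ordered spectra of $H\in L$ and $D$ be at a sufficiently small distance $t$. Then some $H'\in GH\cap\mathcal S$ and $\pi\in\mathcal P$ satisfy
$$\|H'-D\circ\pi\|^2\le Ct.$$

### 6.1 An extremal Hamiltonian

For Hermitian $\rho$, define $\kappa(\rho)\in L$ by $\langle\kappa(\rho),A\rangle=\operatorname{Tr}\rho A$ for all $A\in L$. For a unit vector $\psi$, write $\kappa(\psi)=\kappa(|\psi\rangle\langle\psi|)$. For $s\in\Omega$, the operator $K_s=\kappa(|s\rangle)$ is diagonal, and
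$$K_s(z)=\sum_{|S|\le k}\prod_{i\in S}(d\,\mathbf 1[z_i=s_i]-1)=:p_w,$$
where $w$ is the Hamming distance from $s$ to $z$. Also $\|K_s\|^2=p_0$.

Let $e_j$ denote the elementary symmetric polynomials. For $w\ge1$, telescoping shows that $p_w$ is $e_k$ evaluated on $w-1$ entries equal to $-1$ and $n-w$ entries equal to $d-1$. For large $n$ we obtain the following.

* $p_0$ is a simple top eigenvalue of $K_o$.
* $p_0>\dots>p_{k+1}>0$, with consecutive gaps of order $n^{k-1}$.
* $p_w=p_1$ only for $w=1$, and for $w=n$ in the exceptional case.
* If $d=2$ and $1\le w\le n$, then $p_{n+1-w}=(-1)^kp_w$.

**Lemma 10.** For large $n$, every unit vector satisfies $\|\kappa(\psi)\|^2\le p_0$, with equality exactly for product states.

*Proof.* For $d=2$ we use the ternary-tree argument of [JKMN, ACKK]. Place qubits at the internal vertices of a ternary tree of depth $j$, and label the three branches at each vertex $X,Y,Z$. The root-to-leaf paths give $3^j$ pairwise anticommuting Pauli strings of weight $j$. Their squared expectations sum to at most $1$.

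Average over permutations of sites and of the Pauli labels at each site. This shows that the squared expectations of all weight-$j$ strings sum to at most $\binom nj$. Now sum over $j\le k$. Equality for $j=1$ forces all one-site marginals to be pure.

For $d\ge3$, measure the $n$ site-wise swaps $F_i$ on $\psi\otimes\psi$, and let $u$ count the outcomes $-1$. Then
$$\|\kappa(\psi)\|^2=\Big\langle\sum_{|S|\le k}\prod_{i\in S}(dF_i-1)\Big\rangle=\mathbb E f(u),$$
where $f$ is integer valued and $f(0)=p_0$. Uniformly in $u$,
$$f(u)=\frac{n^k}{k!}\Big(d-1-\frac{2du}n\Big)^k+O(n^{k-1}),$$
$$f(u)-f(u+1)=\frac{2d\,n^{k-1}}{(k-1)!}\Big(d-1-\frac{2du}n\Big)^{k-1}+O(n^{k-2}).$$
Use the second formula for $u\le n/4$ and the first for $n/4\le u\le0.6n$. They give $f(u)\le p_0-1$ for $1\le u\le0.6n$.

Fix $t$ slightly larger than $1$. The operator $\frac{1+t}2-\frac{t-1}2F_i$ has a partial transpose of norm $\frac{1+t}2$. So in any state of the form $a\otimes b$ we have $\mathbb E t^u\le(\frac{1+t}2)^n$. By Markov's inequality, $\Pr(u>0.6n)\le\zeta^n$ in such a state, for a fixed $\zeta<1$.

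Write $\psi=\sqrt{1-\epsilon}\,\phi+\sqrt\epsilon\,\chi$, with $\phi$ a closest product state. Since $u=0$ on $\phi\otimes\phi$, expanding $\psi\otimes\psi$ gives $\Pr(u>0.6n)\le9\epsilon\zeta^n$. The product test theorem of Harrow and Montanaro [HM, Theorem 1] states that $\Pr(u\ge1)\ge11\epsilon/512$. Therefore
$$p_0-\mathbb Ef(u)\ge\epsilon\bigl(11/512-O(n^k\zeta^n)\bigr),$$
which is positive for large $n$ unless $\epsilon=0$. ∎

If $H\in L$ is isospectral to $K_o$ and $\psi$ is its top eigenvector, then
$$p_0=\langle\kappa(\psi),H\rangle\le\|\kappa(\psi)\|\,\|H\|\le p_0.$$
So $\psi$ is a product state and $H=\kappa(\psi)\in GK_o$. Thus $K_o$ has no dual.

### 6.2 Splitting the second eigenvalue

Let $\mathcal N=\{z:K_o(z)=p_1\}$. It consists of the points of weight one, which we group into blocks $\mathcal N_i$ by site. In the exceptional case, $(1,\dots,1)$ forms one more block. For $s\ne t$ in $\mathcal N$, the value $K_s(t)$ is $p_1$ within a block and $p_2$ across blocks.

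Choose generic distinct reals $c_s$, $s\in\mathcal N$, so that all values in each block exceed all values in later blocks. Let $C_i$ be the block sums, and put
$$B=\sum_sc_sK_s,\qquad D_\delta=K_o+\delta B.$$
For $s\in\mathcal N_i$ we have $B(s)=(p_0-p_1)c_s+(p_1-p_2)C_i+p_2\sum_tc_t$. Hence
$$\frac{B(s)-B(t)}{c_s-c_t}\ge p_0-p_1\qquad(s\ne t\in\mathcal N).\tag{5}$$

We will use the following identity. If $D'=\sum_za_zK_z$ with real coefficients supported on $\Omega_{D'}$, and $H=D'+X$ is near $D'$, then
$$\tfrac12\bigl(\|H\|^2-\|D'\|^2\bigr)-\sum_za_z\bigl(\lambda_z(H)-D'(z)\bigr)=\tfrac12\|X\|^2-\sum_za_z\bigl(\lambda_z(H)-H_{zz}\bigr).\tag{6}$$
It follows by expanding $\|D'+X\|^2$. For fixed $D'$, the left side depends only on the spectrum of $H$.

Split $X\in\mathcal S$ orthogonally as $X_0+X_1$, where $X_0$ is the part that preserves the weight $|z|$. By Cauchy–Schwarz, an entry belonging to a move $\alpha$ with $|T|\ge2$ satisfies
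$$|X_{tz}|^2=O(n^{k-2})\,\|X_\alpha\|^2,\tag{7}$$
where $X_\alpha$ is the $\alpha$-summand of $X$. Entries from $o$ along one-site moves vanish on $\mathcal S$. So for large $n$,
$$S(X):=\sum_{t\ne o}\frac{|X_{to}|^2}{p_0-p_{|t|}}\le\tfrac14\|X_1\|^2.\tag{8}$$

**Lemma 11.** For small $\delta>0$, every $H\in L$ isospectral to $D_\delta$ lies in $G(D_\delta\circ\pi)$ for some $\pi\in\mathcal P$. Moreover, for $D'=D_\delta\circ\pi$, the quadratic part of the right side of (6) is positive definite on $\mathcal S$.

*Proof.* **The quadratic part.** We have $D_\delta\circ\pi=K_o+\delta\sum_sc_{\pi s}K_s$. The quadratic part is
$$\tfrac12\|X\|^2-\sum_za_z\sum_{t\ne z}\frac{|X_{tz}|^2}{D'(z)-D'(t)}.$$
The term $z=o$ is at most $(\frac14+O(\delta))\|X\|^2$ by (8). Terms with $z\in\mathcal N$ and $t\notin\mathcal N$ total $O(\delta)\|X\|^2$.

By (5), the two terms of a pair $\{s,t\}\subset\mathcal N$ total at most $|X_{st}|^2/(p_0-p_1)$. The nonzero entries here belong to distinct two-site moves, so by (7) these terms total $O(1/n)\|X\|^2$. For large $n$ and then small $\delta$, the quadratic part is at least $\frac18\|X\|^2$.

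For $X=o(\delta)$, the remainder is $O(\|X\|^3/\delta)$, since for $z\in\mathcal N$ the gaps have order $\delta$ and $a_z=O(\delta)$. So (6) shows that if $X\in\mathcal S$ is $o(\delta)$ and $D'+X$ is isospectral to $D'$, then $X=0$ for small $\delta$.

**Locating the isospectral points.** Let $H_\delta$ be isospectral to $D_\delta$ along a sequence $\delta\to0$. Since $K_o$ has no dual, compactness lets us assume that $H_\delta\to K_o$.

We may also assume $H_\delta\in\mathcal S$. The implicit function theorem and $p_0\ne p_1$ let us remove the entries between $o$ and the points of weight one by a product unitary near the identity. Product unitaries fixing $|o\rangle$ then diagonalize the blocks $\mathcal N_i$, and they fix $K_o$.

Apply (6) with $D'=K_o$ to both $H_\delta$ and $D_\delta$. For $X=H_\delta-K_o$ this gives
$$\|X\|^2-2S(X)+O(\|X\|^3)=\delta^2\|B\|^2.$$
By (8), $X/\delta$ has a subsequential limit $A\in\mathcal S$, and
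$$\|A_0\|^2+\tfrac12\|A_1\|^2\le\|B\|^2.\tag{9}$$

The compressions of $A$ and $A_0$ to the span of $\mathcal N$ agree. By first-order perturbation theory, this compression has the distinct eigenvalues $B(s)$. Let $\psi_s$ be the unit eigenvectors, and put $\rho=\sum c_s|\psi_s\rangle\langle\psi_s|$. Then
$$\langle\kappa(\rho),A_0\rangle=\sum_sc_sB(s)=\|B\|^2.\tag{10}$$

The extra block, if present, is not coupled to the others by $A$ or by $\rho$. Let $\rho_{ij}$ be the blocks of $\rho$, and $|\cdot|$ the Frobenius norm. Then
$$\|\kappa(\rho)\|^2=p_2(\operatorname{Tr}\rho)^2+(p_1-p_2)\sum_i(\operatorname{Tr}\rho_{ii})^2+(p_0-p_1)\sum_i|\rho_{ii}|^2+\beta\sum_{i\ne j}|\rho_{ij}|^2,$$
where $\beta=d^2\dim P_{k-2}([n-2])=O(n^{k-2})$. To see this, diagonalize the $\rho_{ii}$ by product unitaries fixing $|o\rangle$. The diagonal part contributes through $\langle K_s,K_t\rangle=K_s(t)$. Each remaining entry contributes to its own two-site move.

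The block traces of $\rho$ are majorized by $(C_i)$, by Ky Fan's inequality. Also $|\rho|^2=\sum c_s^2$ and $\beta<p_0-p_1$. So $\|\kappa(\rho)\|\le\|B\|$. Equality requires that $\rho$ be block diagonal with block traces a permutation of the $C_i$. Each block then carries one of the original groups of eigenvalues $c_s$.

By (9), (10) and Cauchy–Schwarz, equality holds and $A=\kappa(\rho)$. The $\psi_s$ therefore lie within blocks. Since $A\in\mathcal S$ is diagonal on each block, they are basis vectors. After permuting sites and nonzero symbols, $A=B\circ\pi$ with $\pi\in\mathcal P$. Here we use that $\pi_j$ exchanges block $j$ with the extra block and fixes the others.

So $H_\delta=D_\delta\circ\pi+o(\delta)$ along a subsequence, and the first part of the proof gives equality. As the sequence was arbitrary, the lemma follows. ∎

### 6.3 Proof of Proposition 9

We first check that each $z$ with $|z|\le k$ is determined by the values $K_o(z)$ and $K_s(z)$, $|s|=1$. This is clear for $z=o$.

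Let $1\le|z|=w\le k$. The $s$ with $K_s(z)>K_o(z)$ are those whose nonzero entry agrees with $z$. The $s$ with $K_s(z)<K_o(z)$ are those at sites where $z$ vanishes. For any $z'$, the function $s\mapsto K_s(z')$ is constant on each of the two analogous classes and equals $K_o(z')$ elsewhere. So a point $z'\ne z$ with the same values must exchange the two classes. This forces $d=2$ and $z'=\bar z$. But $p_{n-w}=\pm p_{w+1}\ne p_w$.

Hence, for generic $c$ and a fixed small $\delta$, every $z$ with $|z|\le k$ gives a simple eigenvalue of each $D_\delta\circ\pi$. The $K_z$ with $|z|\le k$ span $P_k$, because a function in $P_k$ is determined by its values at these points. So each real diagonal $D'$ near $D_\delta\circ\pi$ can be written as $\sum a_zK_z$, with coefficients supported on $\mathcal N\cup\{|z|\le k\}$ and close to those in Lemma 11.

By continuity, the right side of (6) is at least a fixed positive multiple of $\|X\|^2$, for all such $D'$ and all small $X\in\mathcal S$. The left side is at most a constant times the distance between the spectra.

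Finally, by Lemma 11 and compactness, every $H$ with spectrum near that of $D_\delta$ is $G$-equivalent to a point near some $D_\delta\circ\pi$. That point can be moved into $\mathcal S$ by a product unitary near the identity. This follows from the implicit function theorem, because $\Delta_\alpha(o)\ne0$ for all one-site moves. Take $\mathcal O$ to be a small neighbourhood of $D_\delta$, and apply the estimate with $D'=D\circ\pi$. ∎

## 7. One Hamiltonian outside Z without duals

Let $\mathcal V_0=\mathcal V\cap\mathcal S$. Almost every $V\in\mathcal V_0$ is admissible.

**Lemma 12.** Almost every $(D,V)\in\mathcal O\times\mathcal V_0$ has the following properties.

1. $\Omega_D=\Omega$, and $(D,V)$ is separating.
2. $q_D(V)\circ\pi\notin\mathcal E_{D\circ\pi}$ for every $\pi\in\mathcal P\setminus\{\mathrm{id}\}$.
3. Suppose $W\in\mathcal V_0$, $q_D(W)-q_D(V)\in P_k$ and $c_D(W)-c_D(V)\in\mathcal E_D$. Then $W$ is conjugate to $V$ or $V^{\mathsf T}$ by a diagonal product unitary.

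*Proof.* Part (1) follows from Corollary 7 and Fubini's theorem.

For (2), failure is an algebraic condition on $V$, so one example for generic $D$ suffices. Let $V$ contain only the one-site moves at $j$, with amplitude $1-\Delta_\alpha/\Delta_\alpha(o)$. Modulo $P_k$, we have $q_D(V)(z)=1/(D(z)-D(z^j))$, where $z^j$ is $z$ with bit $j$ flipped. Since $\pi_j\bar z=(\pi_jz)^j$, composing with $\pi_j$ gives $1/(D'(z)-D'(\bar z))$ for $D'=D\circ\pi_j$. Apply Corollary 7(2).

For (3), let $w_\alpha$ be the amplitudes of $W$. By (S2),
$$|w_\alpha|^2\equiv|v_\alpha|^2\pmod{\Delta_\alpha P_{2m-k+1}},\qquad m=m_\alpha.$$
We claim that $w_\alpha$ is a unit scalar times $v_\alpha$ or $\overline{v_\alpha}$. This is clear for $m=0$. For $m\ge1$ we use a tangent-space argument familiar from generic global rigidity [Co].

Write $v_\alpha=f_1+if_2$ and $w_\alpha=f_1'+if_2'$. Let $E$ be the real space of allowed real parts, so its elements vanish at $o$ when $|T|=1$. Consider the polynomial map
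$$\Psi(f_1,f_2)=f_1^2+f_2^2\bmod\Delta_\alpha P_{2m-k+1}$$
on $E^2$. For generic $(f_1,f_2)$, its value is a smooth point of the Zariski closure of the complexified image, and $d\Psi$ maps onto the tangent space there. The differential at any other preimage maps into this tangent space. Hence
$$f_j'E\subset f_1P_m+f_2P_m+\Delta_\alpha P_{2m-k+1}.$$
It follows that $f_j'$ itself lies in the right side. For $|T|\geq2$ this is because $1\in E$. For $|T|=1$ it is because $1\in E+\mathbb R\Delta_\alpha$ and $2m-k+1=m$.

By (S1) and $\deg f_j'\le m$, each $f_j'$ is a linear combination of $f_1,f_2$ and, when $|T|=1$, $\Delta_\alpha$. Evaluating at $o$ removes the last term. Comparing coefficients of $f_1^2,f_1f_2,f_2^2$ shows that $(f_1',f_2')$ is an orthogonal transform of $(f_1,f_2)$. This proves the claim.

So $W$ is obtained from some $V^\sigma$ by multiplying the amplitudes by constant phases. Then $C_\tau(W)-C_\tau(V)\in\mathcal T^\sigma_\tau$, and (S2) gives $C_\tau(W)=C_\tau(V)$ for every $\tau$.

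For a corner triangle, $C_\tau(V)=\rho\varphi\psi^*+\rho^*\varphi^*\psi$. By freeness, $\sigma$ contains both or neither of the two moves at the corner. Any move with $|T|<k$ forms a corner with any one-site move outside $T$. So $\sigma$ is empty or contains every pair with $m_\alpha\ge1$. After transposing $W$ if necessary, $\sigma=\varnothing$.

For corner and one-site triangles, $\Pi_\tau$ and $\Pi^*_\tau$ are linearly independent. So the phases have product $1$ around these triangles. By (2), they come from a diagonal product unitary. ∎

**Proposition 13.** For such $(D,V)$ and small $\varepsilon>0$, the Hamiltonian $H_\varepsilon=D+\varepsilon V$ lies outside $Z$ and has no dual.

*Proof.* Let $\mathrm{pr}$ and $\mathrm{pr}^\perp$ be the orthogonal projections of $\mathbb R^\Omega$ onto the real part of $\mathcal E_D$ and onto its complement. For real $x\in P_k$ and $W\in\mathcal V_0$, put $\lambda=(\lambda_z(D+\varepsilon^2x+\varepsilon W))_z$ and
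$$\mathcal F_\varepsilon(x,W)=\bigl(\varepsilon^{-2}\,\mathrm{pr}(\lambda-D),\ \varepsilon^{-3}\,\mathrm{pr}^\perp(\lambda-D)\bigr).$$
By (1), this extends analytically to $\varepsilon=0$, with
$$\mathcal F_0(x,W)=\bigl(x+q_D(W),\ \mathrm{pr}^\perp c_D(W)\bigr).$$

By Corollary 8, the kernel of $d\mathcal F_0$ at $(0,V)$ is the tangent space to the orbit of the diagonal product unitaries. The $\Gamma_D$ component is excluded by evaluating one-site amplitudes at $o$. A transversal to this orbit has dimension $r$. For all small $\varepsilon$, the map $\mathcal F_\varepsilon$ is an injective immersion on one fixed neighbourhood of $(0,V)$ in this transversal. In particular $H_\varepsilon\notin Z$.

Suppose $H_\varepsilon$ has a dual $H'_\varepsilon$ along a sequence $\varepsilon\to0$. Its spectrum is within $O(\varepsilon^2)$ of that of $D$. By Proposition 9, after passing to a subsequence we may assume that $H'_\varepsilon\in\mathcal S$ and $H'_\varepsilon=D\circ\pi+O(\varepsilon)$ for a fixed $\pi$.

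Then $\lambda_z(H'_\varepsilon)=\lambda_{\pi z}(H_\varepsilon)$. By (1), the diagonal part of $H'_\varepsilon-D\circ\pi$ is $O(\varepsilon^2)$. So
$$H'_\varepsilon=D\circ\pi+\varepsilon^2x_\varepsilon+\varepsilon W_\varepsilon,$$
and we may assume $(x_\varepsilon,W_\varepsilon)\to(x,W)$. At second order,
$$x+q_{D\circ\pi}(W)=q_D(V)\circ\pi.$$
Lemma 12(2) gives $\pi=\mathrm{id}$.

Now $\mathcal F_\varepsilon(x_\varepsilon,W_\varepsilon)=\mathcal F_\varepsilon(0,V)$, and hence $\mathcal F_0(x,W)=\mathcal F_0(0,V)$. By Lemma 12(3), after applying an element of $G$ we have $(x,W)=(0,V)$. A further diagonal product unitary near the identity moves $(x_\varepsilon,W_\varepsilon)$ into the transversal. Injectivity gives $H'_\varepsilon=H_\varepsilon$, a contradiction. ∎

## 8. Proof of Theorem 1

We work in the real space $L$. The map $\Phi$ is proper, since it records $\operatorname{Tr}H^2$. So $\Xi=\Phi(Z\cap L)$ is closed and semialgebraic.

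We have $\dim\Xi\le r-2$. For points with infinite stabilizer, this follows from (F). The other points of $Z\cap L$ form a set of dimension at most $\dim L-2$ by Theorem 2, and on this set the fibres of $\Phi$ have dimension at least $g$.

Outside $Z$, the fibres of $\Phi$ have dimension $g$. So $\Phi^{-1}(\Xi)$ is closed and semialgebraic of codimension at least two. Its complement $L'$ is therefore open, connected and of full measure.

For $H\in L'$, the constant rank theorem gives a neighbourhood whose image under $\Phi$ is an $r$-dimensional analytic submanifold. Let $Y_H$ be its germ at $\Phi(H)$. We may choose the neighbourhood so that the fibres of $\Phi$ in it are connected. Each such local fibre lies in one $G$-orbit, because orbits have dimension $g$ and so are open in the fibres.

Let $\mathcal W$ be the set of $H\in L'$ that have a dual $H'$ with $Y_{H'}=Y_H$.

**$\mathcal W$ is open.** Every point near $H\in\mathcal W$ has a partner near $H'$ with the same image and germ. They lie in different orbits, because $G$ is compact.

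**$\mathcal W$ is closed in $L'$.** Let $H_j\in\mathcal W$ tend to $H\in L'$. By properness, we may assume that their partners $H_j'$ converge to some $H'\in L'$. The image manifolds at $H$ and $H'$ share open subsets arbitrarily near $\Phi(H)$. By analyticity, $Y_H=Y_{H'}$.

If $H'\in GH$, we may apply an element of $G$ and assume $H'=H$. Then for large $j$ the points $H_j,H_j'$ lie in one local fibre, and hence in one orbit. This is a contradiction, so $H\in\mathcal W$.

The Hamiltonian of Proposition 13 has a single orbit as its fibre, and this orbit avoids $Z$. So it lies in $L'\setminus\mathcal W$. By connectedness, $\mathcal W$ is empty.

Thus whenever $H\in L'$ has a dual $H'$, the germs $Y_H$ and $Y_{H'}$ differ. Cover $L'$ by countably many neighbourhoods as above. For two of their images $Y,Y'$, the points of $Y\cap Y'$ where the germs differ lie locally in a proper analytic subset of $Y$. They form a null set in $Y$, and the preimage of a null set under a submersion is null.

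So the Hamiltonians with a dual have measure zero. They form a semialgebraic set by the Tarski–Seidenberg theorem, and therefore lie in a proper real algebraic subset. ∎
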